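\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\stsys}{stabsys}
\DeclareMathOperator{\ison}{IN}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[A short proof of torus stability]{A short proof of stability for three-tori with small negative scalar curvature}
\author{Claude}
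\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryden and Chen showed that, under several geometric bounds, metrics on the three-torus whose negative scalar curvature tends to zero in $L^2$ subconverge to a flat metric in the sense of Dong--Song. We give a short proof of their theorem, including the excision step. It uses only an upper bound on the volume and lower bounds on the first eigenvalue and the stable $1$-systole. In particular, their hypothesis on the covering constant can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

A lower bound on scalar curvature says little about a metric locally, but together with topology it can be very restrictive. By the work of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, the only metrics of nonnegative scalar curvature on $\T^3$ are the flat ones. The associated stability problem asks how much of this rigidity survives when the negative part $R_g^-$ of the scalar curvature is merely small.

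Gromov--Hausdorff closeness to a flat torus does not survive. Such a metric may have long thin splines, or large regions attached through narrow necks, see the survey \cite{Sormani}. It may also have drawstrings, along which distances collapse \cite{LNN,KX}. One response is to add curvature hypotheses, as in the work of Allen--Bryden--Kazaras \cite{ABK}, Honda--Ketterer--Mondello--Perales--Rigoni \cite{HKMPR} and Bryden--Xie \cite{BX}. Another is to cut away a region with small boundary and to measure distances in what remains. Dong and Song \cite{DS} proved stability of the three-dimensional Positive Mass Theorem in this way, and Wang and Zhang \cite{WZ} have extended their result to all dimensions. Bryden and Chen \cite{BC} carried the second approach over to $\T^3$.

The purpose of this note is to give a simpler proof of the theorem of Bryden and Chen. The proof yields the following stronger statement.

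\begin{theorem}\label{thm:main}
Given $V,\lambda,\sigma>0$, let $\G=\G(V,\lambda,\sigma)$ consist of the smooth Riemannian metrics $g$ on $\T^3$ with
\begin{enumerate}
\item $|\T^3|_g\le V$;
\item $\lambda_1(g)\ge\lambda$, where $\lambda_1$ is the first nonzero eigenvalue of the Laplacian;
\item $\stsys_1(g)\ge\sigma$.
\end{enumerate}
Suppose that $g_i\in\G$ and $\|R^-_{g_i}\|_{L^2(g_i)}\to0$. Then, after passing to a subsequence, there is a flat metric $g_F$ on $\T^3$ with the following property. For every $\varepsilon>0$ and all sufficiently large $i$, some connected open set $\Omega_i\subset\T^3$ with smooth boundary satisfies
\begin{equation}\label{eq:DS}
|\Omega_i^c|_{g_i}+|\partial\Omega_i|_{g_i}\le\varepsilon,
\qquad
d_{GH}\Bigl(\bigl(\Omega_i,\hat d^{\,g_i}_{\Omega_i}\bigr),\bigl(\T^3,d^{g_F}\bigr)\Bigr)\le\varepsilon .
\end{equation}
Here $\hat d^{\,g_i}_{\Omega_i}$ is the distance measured along paths in $\Omega_i$.
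\end{theorem}

The three convergence theorems of \cite{BC} are special cases, the first being the main theorem of that paper. Below, $\ison_1$ is the Cheeger constant. The covering constant $\kappa(g,\eta)$ of \cite{BC} counts how many times the $\eta$-neighborhood of a fundamental domain covers $\T^3$. It plays no part in our argument.

\begin{corollary}[{\cite[Theorems 1.1--1.3]{BC}}]\label{cor:BC}
Theorem \ref{thm:main} remains true when $\G$ is replaced by the family defined by any one of the following lists, with fixed positive constants and a fixed metric $g_0$:
\begin{enumerate}
\item $|\T^3|_g\le V$, $\|R_g^-\|_{L^2(g)}\le R$, $\ison_1(g)\ge\Lambda$, $\min\{\stsys_1(g),\stsys_2(g)\}\ge\sigma$ and $\kappa(g,\eta)\le M$;
\item $\min\{\stsys_1(g),\stsys_2(g)\}\ge\sigma$, $\mathrm{Ric}_g\ge-K$ and $\diam_g(\T^3)\le D_0$;
\item $g\ge g_0$, $\ison_1(g)\ge\Lambda$ and $|\T^3|_g\le V$.
\end{enumerate}
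\end{corollary}

We keep the overall plan of \cite{BC}. A short basis of $H^1(\T^3;\Z)$ gives a harmonic map $\U$ to $\R^3/\Z^3$. By Stern's inequality \cite{Stern}, the Gram matrix of $d\U$ is nearly constant on a large region, and this region is then trimmed so that its length metric is nearly flat. The simplification comes from two changes.

The first concerns the degree carried by the discarded set. In \cite{BC} it is controlled by $L^3$ estimates for $d\U$, which rest on oscillation bounds over fundamental domains and on $\kappa$. We instead compare the harmonic forms with uniformly bounded closed forms in the same classes, by one application of Stokes' theorem (Lemma \ref{lem:volume}). The Jacobian of $\U$ is never estimated on the discarded set.

The second concerns the trimming. In \cite{DS} and \cite{BC} the harmonic map is first shown or arranged to be injective, and paths are then assembled from local constructions in small cubes or balls. We use a single inequality (Lemma \ref{lem:segments}), which says that few straight segments hit a boundary of small area. It holds for immersions, so neither injectivity nor the local constructions are needed.

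Several ingredients are borrowed. The bounded closed forms are those of \cite[Lemma 3.1]{BX}, where they are used to prove enlargeability. The identity behind Lemma \ref{lem:volume} is the classical divergence structure of the Jacobian, see \cite{Ball}. Cutting along a level set of a function of the Gram matrix comes from \cite{Dong,DS}. Cutting along a distance function and then attaching thin tubes comes from \cite[Section 4]{DS}. Lemma \ref{lem:segments} is a flat relative of the Cheeger--Colding segment inequality \cite{CC}, and parallel segments avoiding a small boundary also occur at the end of the excision argument in \cite{BC}. Apart from textbook facts, the results that we quote in proving Theorem \ref{thm:main} are Theorems \ref{thm:stern}, \ref{thm:federer} and \ref{thm:mahler} below.

\section{Background}

\subsection{Dong--Song convergence}
A \emph{smooth domain} in $\T^3$ is the interior of a compact three-dimensional submanifold with smooth, possibly empty, boundary. It need not be connected. We write $|\cdot|_g$ for both volume and area. For a smooth domain $X$, let $\hat d^{\,g}_X(x,y)\in[0,\infty]$ be the infimum of the $g$-lengths of paths in $X$ from $x$ to $y$. Convergence \emph{in the sense of Dong--Song} is the property \eqref{eq:DS}.

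Our domains will be superlevel sets. If $\zeta$ is smooth with compact support and $I\subset(0,\infty)$ is an interval of length $\frac12$, then the coarea formula and Sard's theorem give a regular value $s\in I$ with
\begin{equation}\label{eq:coarea}
|\partial\{\zeta>s\}|_g\le2\int|\nabla\zeta|\,dV_g .
\end{equation}

The following version of the Dong--Song excision theorem is proved in the Appendix.

\begin{proposition}\label{prop:excision}
Let $F$ be a flat three-torus, let $X_i\subset\T^3$ be smooth domains, and let $\U_i:\T^3\to F$ be smooth maps which are local diffeomorphisms near $\overline X_i$. Measure lengths, areas and volumes in $\overline X_i$ with the pulled back flat metric, and suppose that
\[
|X_i|\to|F|,\qquad|\partial X_i|\to0 .
\]
Then for each $\delta>0$ there are smooth domains $Y_i\subset X_i$ with $|X_i\setminus Y_i|+|\partial Y_i|\to0$ such that, for all large $i$, the set $\U_i(Y_i)$ is $\delta$-dense in $F$ and
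\begin{equation}\label{eq:excision}
d_F\bigl(\U_i(y),\U_i(y')\bigr)\le\hat d_{Y_i}(y,y')\le d_F\bigl(\U_i(y),\U_i(y')\bigr)+\delta
\qquad\text{for all }y,y'\in Y_i .
\end{equation}
\end{proposition}

\subsection{Stern's inequality}
Fix an orientation of $\T^3$. A harmonic one-form with integral periods is the differential of a harmonic map to $\R/\Z$.

\begin{theorem}[{Stern \cite[Theorem 1.1]{Stern}}]\label{thm:stern}
If $u$ is a nonconstant harmonic map from a closed oriented Riemannian three-manifold to $\R/\Z$, then its fibers $\Sigma_\theta$ satisfy
\[
\int_{\R/\Z}\int_{\Sigma_\theta}\Bigl(\frac{|\nabla du|^2}{|du|^2}+R_g\Bigr)dA_g\,d\theta\le4\pi\int_{\R/\Z}\chi(\Sigma_\theta)\,d\theta .
\]
\end{theorem}

\begin{corollary}\label{cor:stern}
For a nonconstant harmonic map $u:(\T^3,g)\to\R/\Z$ and any $L>0$,
\[
\int_{\{|du|\le L\}}|\nabla du|^2\,dV_g\le L\,\|R_g^-\|_{L^2(g)}\|du\|_{L^2(g)} .
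\]
\end{corollary}

\begin{proof}
As observed in \cite{Stern}, the closed form $\star du$ has integral $\int_S|du|>0$ over each component $S$ of a regular fiber. Since $\pi_2(\T^3)=0$, no such component is a sphere, and so $\chi(\Sigma_\theta)\le0$. Theorem \ref{thm:stern} and the coarea formula give
\[
\int_{\{du\ne0\}}\frac{|\nabla du|^2}{|du|}\,dV_g\le\int_{\T^3}R_g^-|du|\,dV_g .
\]
Now apply the Cauchy--Schwarz inequality, and recall that $\nabla du=0$ almost everywhere on $\{du=0\}$.
\end{proof}

\subsection{Stable systoles and lattices}
The \emph{stable norm} of a class in $H_k(\T^3;\R)$ is the infimum of the volumes of the real Lipschitz cycles in it. The least stable norm of a nonzero integral class is $\stsys_k(g)$. We need two classical facts.

\begin{theorem}[{Federer \cite[Section 4]{Federer}, see also \cite[Chapter 4]{Gromov}}]\label{thm:federer}
On a closed oriented Riemannian manifold, the norm on $H^1(\,\cdot\,;\R)$ dual to the stable norm assigns to each class the infimum of $\|\omega\|_{L^\infty}$ over its smooth closed representatives $\omega$.
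\end{theorem}

\begin{theorem}[Mahler]\label{thm:mahler}
If all nonzero vectors of a lattice in a three-dimensional normed space have norm at least $\sigma$, then the dual lattice has a basis whose elements have dual norm at most $9/\sigma$.
\end{theorem}

Indeed, \cite[Chapter VIII, Theorem VI]{Cassels} gives three independent vectors of the dual lattice with norm at most $3!/\sigma$, and \cite[Chapter V, Lemma 8]{Cassels} replaces them by a basis at the cost of a factor $\frac32$.

\subsection{The spectral gap}
The hypothesis $\lambda_1(g)\ge\lambda$ is the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\lambda\int_{\T^3}(f-\bar f)^2\,dV_g\le\int_{\T^3}|\nabla f|^2\,dV_g,
\end{equation}
where $\bar f$ is the mean of $f$. It follows from a lower bound on the Cheeger constant
\[
\ison_1(g)=\inf_\Omega\frac{|\partial\Omega|_g}{\min\{|\Omega|_g,|\Omega^c|_g\}},
\]
by Cheeger's inequality $\lambda_1(g)\ge\frac14\ison_1(g)^2$, see \cite{Cheeger}.

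\section{Bounded forms and $L^2$ estimates}

In this section we construct the harmonic map, together with the bounded forms to which it will be compared.

\begin{lemma}\label{lem:forms}
There is a constant $C=C(V,\lambda,\sigma)$ with the following property. For each $g\in\G$ there are smooth closed one-forms $\omega^j$, smooth functions $f^j$ and nonconstant harmonic maps $u^j:(\T^3,g)\to\R/\Z$, for $j=1,2,3$, such that $du^j=\omega^j+df^j$ and
\begin{gather}
\|\omega^j\|_{L^\infty(g)}\le C,\qquad\int_{\T^3}\omega^1\wedge\omega^2\wedge\omega^3=1,\label{eq:omega}\\
\|du^j\|_{L^2(g)}+\|f^j\|_{L^2(g)}\le C.\label{eq:L2}
\end{gather}
In particular, $|\T^3|_g\ge C^{-3}$.
\end{lemma}

\begin{proof}
By Theorems \ref{thm:federer} and \ref{thm:mahler}, some basis of $H^1(\T^3;\Z)$ is represented by smooth closed forms with $|\omega^j|\le10/\sigma$. The product of the elements of a basis generates $H^3(\T^3;\Z)$, so \eqref{eq:omega} holds after a possible change of the sign of $\omega^1$. The volume bound follows from \eqref{eq:omega}.

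Let $du^j=\omega^j+df^j$ be the harmonic representative of $[\omega^j]$, with $f^j$ of mean zero. Harmonic forms are orthogonal to exact ones, so
\[
\|du^j\|_{L^2}^2+\|df^j\|_{L^2}^2=\|\omega^j\|_{L^2}^2\le100\,V/\sigma^2 .
\]
Together with \eqref{eq:poincare}, this gives \eqref{eq:L2}.
\end{proof}

\section{The limiting constant matrix}

From now on, $g_i$ is a sequence as in Theorem \ref{thm:main}. After passing to a subsequence we may assume that $|\T^3|_{g_i}\to v$, and $v>0$ by Lemma \ref{lem:forms}. In this section we find the flat metric and show that its volume is $v$.

\begin{notation}
Let $\omega_i^j$, $f_i^j$ and $u_i^j$ be given by Lemma \ref{lem:forms} for $g_i$, and put $\U_i=(u_i^1,u_i^2,u_i^3):\T^3\to\R^3/\Z^3$. Define the Gram matrix $G_i$ and the Jacobian $J_i$ by
\[
G_i^{jk}=g_i(du_i^j,du_i^k),\qquad du_i^1\wedge du_i^2\wedge du_i^3=J_i\,dV_{g_i}.
\]
We regard $P_i=(G_i,J_i)$ as a map from $\T^3$ to the vector space $E=\mathrm{Sym}_3(\R)\times\R$. Its values lie in the closed set $E_0=\{(G,J):G\ge0,\ \det G=J^2\}$.
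\end{notation}

\begin{lemma}\label{lem:constant}
After passing to a subsequence, there is a point $(a,b)\in E_0$ such that every $\Phi\in C_c^\infty(E)$ satisfies
\begin{equation}\label{eq:test}
\|\nabla(\Phi\circ P_i)\|_{L^2(g_i)}\to0
\qquad\text{and}\qquad
\int_{\T^3}\Phi\circ P_i\,dV_{g_i}\to v\,\Phi(a,b).
\end{equation}
\end{lemma}

\begin{proof}
On $P_i^{-1}(\supp\Phi)$ the norms $|du_i^j|$ are bounded in terms of $\Phi$ alone. Hence $|\nabla(\Phi\circ P_i)|\le C_\Phi\sum_j|\nabla du_i^j|$ on this set, while the gradient vanishes elsewhere. The first limit follows from Corollary \ref{cor:stern} and \eqref{eq:L2}.

Let $\mu_i$ be the image under $P_i$ of the normalized volume measure of $g_i$. By \eqref{eq:L2} and Chebyshev's inequality, $|d\U_i|\le L$ outside a set of volume $O(L^{-2})$, uniformly in $i$. So the $\mu_i$ are tight, and a subsequence converges weakly to a probability measure $\mu$ on $E_0$. By \eqref{eq:poincare} and the first limit, the variance of $\Phi$ with respect to $\mu_i$ tends to zero. Thus every $\Phi\in C_c^\infty(E)$ has variance zero with respect to $\mu$, and is therefore constant on $\supp\mu$. It follows that $\mu$ is the unit mass at a single point $(a,b)$, which gives the second limit.
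\end{proof}

The next lemma takes the place of the $L^3$ estimates of \cite{BC}.

\begin{lemma}\label{lem:volume}
We have $vb=1$.
\end{lemma}

\begin{proof}
Choose $\Phi\in C_c^\infty(E)$ with $0\le\Phi\le1$ and $\Phi(a,b)=1$, and put $\zeta_i=\Phi\circ P_i$. Applying \eqref{eq:test} to $\Phi$ and to $(G,J)\mapsto J\,\Phi(G,J)$, we obtain
\begin{equation}\label{eq:cutoff}
\|\nabla\zeta_i\|_{L^2(g_i)}\to0,\qquad
\int_{\T^3}(1-\zeta_i)\,dV_{g_i}\to0,\qquad
\int_{\T^3}\zeta_iJ_i\,dV_{g_i}\to vb .
\end{equation}
We now suppress the index $i$. Since $du^j=\omega^j+df^j$, we have
\[
du^1\wedge du^2\wedge du^3-\omega^1\wedge\omega^2\wedge\omega^3=d\beta,
\]
where
\[
\beta=f^1\,du^2\wedge du^3-f^2\,\omega^1\wedge du^3+f^3\,\omega^1\wedge\omega^2 .
\]
The forms $\omega^j$ are uniformly bounded everywhere, and the forms $du^j$ are uniformly bounded on $\supp\zeta$. Hence $|\beta|\le C'\sum_j|f^j|$ on $\supp\zeta$, with $C'$ independent of $i$. By Stokes' theorem, \eqref{eq:L2} and \eqref{eq:cutoff},
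\[
\Bigl|\int\zeta J\,dV_g-\int\zeta\,\omega^1\wedge\omega^2\wedge\omega^3\Bigr|
=\Bigl|\int d\zeta\wedge\beta\Bigr|
\le C'\|\nabla\zeta\|_{L^2}\sum_j\|f^j\|_{L^2}\to0 .
\]
The first integral on the left tends to $vb$. The second tends to $1$, by \eqref{eq:omega} and the middle limit in \eqref{eq:cutoff}.
\end{proof}

Since $a\ge0$ and $\det a=b^2=v^{-2}$, the matrix $a$ is positive definite.

\begin{definition}
Let $F$ be $\R^3/\Z^3$ with the flat metric $g_F=\sum_{j,k}(a^{-1})_{jk}\,d\theta^jd\theta^k$. Its volume is $|F|=(\det a)^{-1/2}=v$.
\end{definition}

\section{Convergence}

The subsequence and the torus $F$ are now fixed. We first produce domains to which Proposition \ref{prop:excision} applies.

\begin{lemma}\label{lem:domains}
Let $\delta>0$ and $h_i=\U_i^*g_F$. There are smooth domains $X_i\subset\T^3$ such that
\begin{enumerate}
\item $(1+\delta)^{-2}g_i\le h_i\le(1+\delta)^2g_i$ near $\overline X_i$, so that $\U_i$ is a local diffeomorphism there;
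\item $|X_i^c|_{g_i}+|\partial X_i|_{g_i}\to0$;
\item $|X_i|_{h_i}\to|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Phi$ and $\zeta_i$ as in the proof of Lemma \ref{lem:volume}, with $\Phi$ supported in the neighborhood
\[
\{(G,J):\ J>0,\ (1+\delta)^{-2}a<G<(1+\delta)^2a\}
\]
of $(a,b)$. By \eqref{eq:coarea} and \eqref{eq:cutoff} there are regular values $s_i\in(0,\frac12)$ for which $X_i=\{\zeta_i>s_i\}$ satisfies
\[
|\partial X_i|_{g_i}\le2V^{1/2}\|\nabla\zeta_i\|_{L^2(g_i)}\to0,
\qquad
|X_i^c|_{g_i}\le2\int(1-\zeta_i)\,dV_{g_i}\to0 .
\]
This is (2). On $\{\zeta_i>0\}\supset\overline X_i$ the forms $du_i^j$ are a coframe, in which $g_i$ and $h_i$ have the matrices $G_i^{-1}$ and $a^{-1}$. This gives (1), and also $dV_{h_i}=vJ_i\,dV_{g_i}$. Finally, $J_i$ is uniformly bounded on $\{\zeta_i>0\}$, and $|\mathbf 1_{X_i}-\zeta_i|\le1-\zeta_i$. Therefore \eqref{eq:cutoff} and Lemma \ref{lem:volume} give
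\[
|X_i|_{h_i}=v\int\zeta_iJ_i\,dV_{g_i}+o(1)\to v\cdot vb=v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=\diam F$. Given $\varepsilon>0$, choose $\delta\in(0,1)$ with $2(D+2)\delta\le\varepsilon$. The domains $X_i$ of Lemma \ref{lem:domains} satisfy the hypotheses of Proposition \ref{prop:excision}. Let $\Omega_i=Y_i$ be the resulting subdomains. Then
\[
|\Omega_i^c|_{g_i}+|\partial\Omega_i|_{g_i}\le|X_i^c|_{g_i}+8\,|X_i\setminus Y_i|_{h_i}+4\,|\partial Y_i|_{h_i}\to0 .
\]
For large $i$, \eqref{eq:excision} gives $\hat d^{\,h_i}_{\Omega_i}\le D+1$. So $\Omega_i$ is connected, and by Lemma \ref{lem:domains}(1) the distances $\hat d^{\,g_i}_{\Omega_i}$ and $\hat d^{\,h_i}_{\Omega_i}$ differ by at most $(D+1)\delta$. Using \eqref{eq:excision} again, the map $\U_i:(\Omega_i,\hat d^{\,g_i}_{\Omega_i})\to F$ changes distances by at most $(D+2)\delta$. Its image is $\delta$-dense. Hence the Gromov--Hausdorff distance between the two spaces is at most $2(D+2)\delta\le\varepsilon$.
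\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BC}]
By Cheeger's inequality, the first family lies in $\G(V,\Lambda^2/4,\sigma)$. Stable norms increase with the metric, so the third lies in $\G(V,\Lambda^2/4,\stsys_1(g_0))$. For the second, volume comparison bounds $|\T^3|_g$ from above and the Li--Yau estimate \cite{LY} bounds $\lambda_1(g)$ from below, both in terms of $K$ and $D_0$.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{prop:excision}. Write $F=\R^3/\Gamma$, where $\Gamma$ is a lattice in Euclidean space, and put $v=|F|$ and $D=\diam F$. Throughout, $X$ is a smooth domain and $\U:\T^3\to F$ is a local diffeomorphism near $\overline X$. All measurements use the pulled back flat metric, and $B_X(x,r)$ is the open ball for $\hat d_X$. Since $\U$ preserves the lengths of paths,
\begin{equation}\label{eq:lower}
d_F\bigl(\U(x),\U(x')\bigr)\le\hat d_X(x,x')\qquad\text{for all }x,x'\in X .
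\end{equation}

\subsection{Lifting straight segments}
Let $Q\subset\R^3$ be the set of points strictly closer to $0$ than to any other point of $\Gamma$. Then $|Q|=v$. For each $p\in F$ the map $\xi\mapsto p+\xi$ is injective on $Q$, and $d_F(p,p+\xi)=|\xi|\le D$ for $\xi\in Q$.

\begin{definition}
For $x\in X$, let $Q_x$ be the set of those $\xi\in Q$ for which the segment $t\mapsto\U(x)+t\xi$, $0\le t\le1$, lifts to a path in $X$ starting at $x$. Let $e_x(\xi)$ be the endpoint of the lift, and let $m_X(x)=|Q\setminus Q_x|$.
\end{definition}

The condition $\xi\in Q_x$ is open in $(x,\xi)$, so $m_X$ is measurable. Because $\U(e_x(\xi))=\U(x)+\xi$, the map $e_x:Q_x\to X$ is an injective local isometry. In particular it preserves volume. Moreover, by \eqref{eq:lower},
\begin{equation}\label{eq:straight}
\hat d_X\bigl(x,e_x(\xi)\bigr)=|\xi|=d_F\bigl(\U(x),\U(e_x(\xi))\bigr)\qquad\text{for }\xi\in Q_x .
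\end{equation}

\begin{lemma}\label{lem:segments}
We have $\int_Xm_X\le vD\,|\partial X|$.
\end{lemma}

\begin{proof}
Fix $\xi\in Q$, and let $\psi_t$ be the local flow of the vector field $(d\U)^{-1}\xi$, which is defined near $\overline X$. If $x\in X$ and $\xi\notin Q_x$, then the trajectory of $x$ reaches $\partial X$ at some time $t\in(0,1]$. So $x$ lies in the image of the map $(z,t)\mapsto\psi_{-t}(z)$, defined on an open subset of $\partial X\times(0,1]$. The composition of this map with $\U$ is $(z,t)\mapsto\U(z)-t\xi$, so its Jacobian is at most $|\xi|\le D$. By the area formula,
\[
|\{x\in X:\xi\notin Q_x\}|\le D\,|\partial X| .
\]
Integrate over $\xi\in Q$.
\end{proof}

This reduces the control of all distances to a lower bound on the volume of balls.

\begin{corollary}\label{cor:balls}
Let $Y_i$ be smooth domains with maps $\U_i$ as above, and suppose that $|Y_i|\to v$ and $|\partial Y_i|\to0$. Suppose also that there are $\rho,c>0$ with $|B_{Y_i}(y,\rho)|\ge c$ for all large $i$ and all $y\in Y_i$. Then, for all large $i$, the set $\U_i(Y_i)$ is $\rho$-dense in $F$ and
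\[
\hat d_{Y_i}(y,y')\le d_F\bigl(\U_i(y),\U_i(y')\bigr)+4\rho\qquad\text{for all }y,y'\in Y_i .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:segments} we have $|\U_i(Y_i)|\ge v-\inf m_{Y_i}\to v$, so $\U_i(Y_i)$ eventually meets every ball of radius $\rho$ in $F$.

By the same lemma, the pairs $(x,e_x(\xi))$ with $x\in Y_i$ and $\xi\in Q_x$ form a subset of $Y_i\times Y_i$ of measure $\int_{Y_i}(v-m_{Y_i})\to v^2$. For large $i$ its complement has measure less than $c^2$. Then every product $B_{Y_i}(y,\rho)\times B_{Y_i}(y',\rho)$ contains such a pair $(x,x')$. By \eqref{eq:straight} and \eqref{eq:lower},
\[
\hat d_{Y_i}(y,y')\le d_F\bigl(\U_i(x),\U_i(x')\bigr)+2\rho\le d_F\bigl(\U_i(y),\U_i(y')\bigr)+4\rho .\qedhere
\]
\end{proof}

\subsection{Cutting and reconnecting}
To obtain the bound on balls, we cut off the parts of $X$ that are far from every point with a large ball. A cut may increase distances, and following Dong and Song we repair this with thin tubes.

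\begin{lemma}\label{lem:tubes}
Let $W$ be a smooth domain with $\overline W\subset X$, and let $r,\gamma>0$. There is a smooth domain $Y$ with $W\subset Y\subset X$ and $|\partial Y|\le|\partial W|+\gamma$ such that
\begin{enumerate}
\item $\hat d_Y(y,W)<4r$ for every $y\in Y$;
\item if $x,x'\in W$ and $\hat d_X(x,x')<2r$, then $\hat d_Y(x,x')<4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Covering $\overline W$ by finitely many small coordinate balls and half-balls, we find a finite set $Z\subset W$ with $\hat d_W(x,Z)<r/2$ for all $x\in W$. Join each pair of distinct points of $Z$ at $\hat d_X$-distance less than $3r$ by a smooth regular curve in $X$ of length less than $3r$. As the dimension is three, a small perturbation makes these curves transverse to $\partial W$ and removes all intersections and self-intersections outside $W$. Their parts outside $W$ are then finitely many disjoint embedded arcs with endpoints on $\partial W$.

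We attach a thin handle to $W$ along each arc. By transversality, the arcs have disjoint neighborhoods in $X$ with coordinates $(w,z)\in\R^2\times\R$, $|w|<1$, $-1<z<2$, in which the arc is $\{0\}\times[0,1]$ and $W$ is $\{z<0\}\cup\{z>1\}$. For $0<\tau\le1$ put
\[
H_\tau=\{0\le z\le1,\ |w|<\tau\,q(z)\},
\]
where $q:[0,1]\to[\frac14,\frac12]$ is a fixed profile which flares out at both ends so that $W\cup H_1$ has smooth boundary. Rescaling $w$ shows that $W\cup H_\tau$ also has smooth boundary, and that the added boundary has area $O(\tau)$. Each point of $H_\tau$ is joined to the arc by a radial path in $H_\tau$ of length $O(\tau)$.

Let $Y$ be the union of $W$ and all the handles, with $\tau$ so small that the added area is at most $\gamma$ and the radial paths are shorter than $r$. Then $Y$ contains all the chosen curves, and (1) follows. For (2), take $p,p'\in Z$ with $\hat d_W(x,p)<r/2$ and $\hat d_W(x',p')<r/2$. Then $\hat d_X(p,p')<3r$, hence $\hat d_Y(p,p')<3r$, and so $\hat d_Y(x,x')<4r$.
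\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excision}]
Fix $r\in(0,\delta/32)$ so small that $\{|\xi|<r\}\subset Q$, and let $4c$ be the volume of this ball. Put $S_i=\{x\in X_i:m_{X_i}(x)\le2c\}$. By Lemma \ref{lem:segments} and Chebyshev's inequality, $|X_i\setminus S_i|\to0$. By \eqref{eq:straight},
\begin{equation}\label{eq:bigballs}
|B_{X_i}(p,r)|\ge4c-m_{X_i}(p)\ge2c\qquad\text{for }p\in S_i .
\end{equation}

We first cut. Choose $\tau_i\in(0,1)$ so small that the collar $N_i=\{x\in X_i:\dist(x,\partial X_i)<\tau_i\}$ has volume at most $2\tau_i|\partial X_i|$. On $X_i$ define
\[
\phi_i=\min\Bigl\{\bigl(1-r^{-1}\hat d_{X_i}(\cdot,S_i)\bigr)_+,\ \tau_i^{-1}\dist(\cdot,\partial X_i)\Bigr\},
\]
where the distance to the empty set is $+\infty$. This function is Lipschitz, equals $1$ on $S_i\setminus N_i$, and tends to $0$ at $\partial X_i$. Moreover,
\[
\int_{X_i}|\nabla\phi_i|\le r^{-1}|X_i\setminus S_i|+2\,|\partial X_i|\to0 .
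\]
Mollifying $(\phi_i-\frac18)_+$, we obtain $\tilde\phi_i\in C_c^\infty(X_i)$ with $|\tilde\phi_i-\phi_i|<\frac14$ and $\int|\nabla\tilde\phi_i|\to0$. By \eqref{eq:coarea} there are regular values $s_i\in(\frac14,\frac34)$ such that $W_i=\{\tilde\phi_i>s_i\}$ has $|\partial W_i|\to0$. We have $\overline W_i\subset X_i$ and
\begin{equation}\label{eq:sandwich}
S_i\setminus N_i\subset W_i\subset\{x:\hat d_{X_i}(x,S_i)<r\}.
\end{equation}
In particular, $|X_i\setminus W_i|\to0$.

We now reconnect. Let $Y_i$ be given by Lemma \ref{lem:tubes} for $W_i$, with $\gamma=1/i$. Then $|X_i\setminus Y_i|+|\partial Y_i|\to0$, and so $|Y_i|\to v$. Let $y\in Y_i$. By Lemma \ref{lem:tubes}(1) there is $x\in W_i$ with $\hat d_{Y_i}(y,x)<4r$. By \eqref{eq:sandwich} there is $p\in S_i$ with $\hat d_{X_i}(x,p)<r$. Lemma \ref{lem:tubes}(2) then shows that
\[
W_i\cap B_{X_i}(p,r)\subset B_{Y_i}(x,4r)\subset B_{Y_i}(y,8r).
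\]
Together with \eqref{eq:bigballs}, this gives
\[
|B_{Y_i}(y,8r)|\ge2c-|X_i\setminus W_i|\ge c
\]
for all large $i$, uniformly in $y$. Corollary \ref{cor:balls} with $\rho=8r$ yields the density of $\U_i(Y_i)$ and the upper bound in \eqref{eq:excision}. The lower bound is \eqref{eq:lower}.
\end{proof}

\end{document}
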